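\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\BB}{\mathbb B_n}
\newcommand{\so}{{\rm s+o}}
\newcommand{\out}{{\rm out}}
\newcommand{\bi}{\mathbf i}
\newcommand{\Virr}{\mathscr V^{\rm irr}}
\newcommand{\Pirr}{\mathscr P^{\rm irr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Sharp Gaussian approximation of irreducible quantum Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
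Girotti, Kiukas and Gu\c t\u a proved that $n$ output units of an irreducible quantum Markov chain are close, in Le Cam distance, to a mixture of quantum Gaussian shift models. Their local parameters range up to $n^\delta$, with $\delta$ below a threshold that decreases with the dimensions. We find the exact order of this distance. Around every irreducible dynamics, periodic or not, it lies between two constant multiples of $r^2/n$ on local balls of radius $r_0\le r\le\epsilon_0\sqrt n$. The same is true for the joint state of system and output. The approximation therefore holds if and only if $r=o(\sqrt n)$. The lower bound comes from the curvature of the parameter space, which we show never vanishes, and it holds in every smooth equivariant chart. As an application, we construct estimators that converge at rate $n^{-1/2}$ uniformly across the periodic strata, with asymptotically minimax error probabilities.
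\end{abstract}

\section{Introduction and summary of results}

Local asymptotic normality replaces a statistical model, near a fixed parameter and for large samples, by a Gaussian shift model \cite{LeCam}. For ensembles of identically prepared quantum systems this was established in \cite{GK06,KG09}. Butucea, Gu\c t\u a and Nussbaum \cite{BGN} treated pure states in arbitrary dimension, on shrinking balls much larger than the statistical scale. In a quantum Markov chain (QMC) the observed units are correlated through their interaction with a common system. Local asymptotic normality for primitive chains was proved in \cite{Gu11,GK15}, its continuous time version in \cite{GK17}, and an optimal measurement scheme was proposed in \cite{GGG}.

The closest work to ours is that of Girotti, Kiukas and Gu\c t\u a \cite{GKG}, which covers all irreducible chains. For a $d$-dimensional system and $k$-dimensional units, the identifiable parameters form an orbifold of dimension $d_{\rm id}=2d^2(k-1)$, whose singular points are the periodic chains. The main theorems of \cite[Section 5.2]{GKG} compare the model on a local ball of radius $n^\delta$ with a Gaussian shift (for system and output) or a mixture of Gaussian shifts (for the output alone). The Le Cam distance is shown to vanish for
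\[
\delta<\frac1{2(d_{\rm id}+3)},
\]
and for system and output it is shown to be $o(n^{-2\delta})$ for $\delta<1/(2(11+2d_{\rm id}))$. For qubits these thresholds are $1/22$ and $1/54$. The same paper asks whether a parameter near a periodic point can be localised to within $n^{-1/2+\epsilon}$ by measuring the output \cite[Section 6]{GKG}.

\subsection{Summary of results}

We use the models and charts of \cite{GKG}. Fix an irreducible dynamics $V_0$. A local parameter $x$ labels the dynamics $\exp_{V_0}(x/\sqrt n)$, and $\Delta_n(r)$ denotes the Le Cam distance to the limit model on the ball $|x|\le r$. Results 1 and 2 hold for both models.

\smallskip
{\bf Result 1. (approximation on a whole chart)} \emph{There is one pair of channels for each $n$ which converts the QMC state and the limit state into each other, with trace norm error at most $C(1+|x|^2)/n$ for all $|x|\le\epsilon_0\sqrt n$.}

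\smallskip
{\bf Result 2. (exact order)} \emph{For every irreducible $V_0$,}
\[
c\,\frac{r^2}{n}\le\Delta_n(r)\le C\,\frac{r^2}{n},\qquad r_0\le r\le\epsilon_0\sqrt n .
\]
\emph{No smooth equivariant change of chart removes the lower bound.}

\smallskip
The two thresholds above are therefore $\delta<1/2$ and $\delta<1/4$ in all dimensions, and neither can be raised.

\smallskip
{\bf Result 3. (estimation)} \emph{On any compact set of identifiable parameters, periodic points included, the dynamics can be estimated from the output at the uniform rate $n^{-1/2}$. If the set has an interior point, the asymptotic minimax tail of the rescaled error is that of the norm of a standard Gaussian vector in $\mathbb C^{d^2(k-1)}$.}

\smallskip
In \cite{GKG} the channels are built from the Gram matrix of a finite net of states, which makes the thresholds depend on the dimension. We write them as integrals over a holomorphic family of states. A second obstacle appears once $r\gg n^{1/4}$: the geometric phases of the two models can then differ by large amounts. We absorb this difference in an auxiliary system, which is afterwards discarded at a cost of only $O(r^2/n)$.

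Several ingredients are known. Overlaps are computed by perturbing the transition operator, as in \cite{Gu11,GK15,GKG}. The K\"ahler geometry of uniform matrix product states is due to Haegeman, Mari\"en, Osborne and Verstraete \cite{HMOV}, and we use Bochner's coordinates \cite{Bo} and Calabi's diastasis \cite{Ca}. The integrals are modelled on Berezin's quantisation \cite{Be} and on local reproducing formulas for Bergman kernels \cite{BBS}. Auxiliary states that account for the ratio of two Gram matrices appear in the exact conversion criterion of Chefles, Jozsa and Winter \cite{CJW}.

\subsection{Structure of the paper}

Section \ref{sec:back} sets up the models and states a general comparison result. Section \ref{sec:geom} describes the complex geometry of the chart. The limit theorems are in Section \ref{sec:limit} and the estimation theorem in Section \ref{sec:est}. The longer proofs are in the appendices.

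\section{Background and preliminary results}\label{sec:back}

\subsection{Irreducible quantum Markov chains}

Let $\cH=\mathbb C^d$ and $\cK=\mathbb C^k$ with $k\ge2$. For an operator $V=\sum_iV_i\otimes|i\rangle$ from $\cH$ to $\cH\otimes\cK$ we write
\[
V^{(n)}=\sum_{\bi}V_\bi\otimes|\bi\rangle,\qquad V_\bi=V_{i_n}\cdots V_{i_1}.
\]
A QMC is given by an isometry $V$. Its transition operator is $\TT_V(Y)=V^*(Y\otimes\id)V$, and its output from the initial state $\rho_{\rm in}$ is $\rho^\out_V(n,\rho_{\rm in})=\Tr_\cH(V^{(n)}\rho_{\rm in}V^{(n)*})$. The chain is irreducible if it has a unique stationary state $\rho^{\rm ss}_V$ and this state is faithful. We then put $\rho^\out_V(n)=\rho_V^\out(n,\rho^{\rm ss}_V)$. Irreducible isometries form an open subset $\Virr$ of the manifold of isometries. We use the following facts.

\begin{enumerate}
\item[(F1)] (\cite{EH}; \cite[Section 2.3]{GKG}) There is a period $p\le d$ such that the eigenvalues of $\TT_V$ of modulus one are the powers of $\gamma=e^{2\pi i/p}$. They are algebraically simple. There are mutually orthogonal projections $P_a$, $a\in\mathbb Z_p$, with sum $\id$, which commute with $\rho_V^{\rm ss}$ and satisfy $VP_a=(P_{a+1}\otimes\id)V$ and $\Tr(\rho_V^{\rm ss}P_a)=1/p$. We set $Z=\sum_a\gamma^aP_a$. The chain is primitive if $p=1$.
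\item[(F2)] (\cite[Sections 3 and 4]{GKG}) The group $\mathscr G=U(1)\times PU(d)$ acts on $\Virr$ by $(c,W)\cdot V=\bar c(W\otimes\id)VW^*$. Two isometries have the same stationary outputs for all $n$ exactly when they lie in one orbit. The stabiliser of $V$ is generated by $(\bar\gamma,Z^*)$. Primitive classes are dense in $\Pirr=\Virr/\mathscr G$.
\item[(F3)] (\cite[Section 4.3]{GKG}) The tangent space at $V$ is the direct sum of the tangent space to the orbit and $T^{\rm id}_V=\{A:\cH\to\cH\otimes\cK \mid V^*A=0\}$. There is a $\mathscr G$-invariant Riemannian metric $\nu$ for which the summands are orthogonal and $\nu_V(A,A)=\Tr(\rho_V^{\rm ss}A^*A)$ on $T_V^{\rm id}$. We fix any such metric.
\end{enumerate}

\subsection{Local models}

Fix $V_0\in\Virr$, with stationary state $\rho_0$ and with $p,\gamma,P_a,Z$ as in (F1). The space $X=T^{\rm id}_{V_0}$ has complex dimension $m=d^2(k-1)$, inner product $(A,B)=\Tr(\rho_0A^*B)$ and norm $|A|$. The stabiliser acts on it through the unitary
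\[
UA=\gamma(Z^*\otimes\id)AZ,\qquad U^p=\id .
\]
Let $\cV_0$ be the fixed subspace of $U$. The chart is $V(A)=\exp_{V_0}(A)=V_0+A+O(|A|^2)$, and $V(UA)$ lies in the orbit of $V(A)$. In \cite{GKG} tangent vectors carry an extra factor $i$, which changes the limit models only by a unitary.

Coherent states on the Fock space over $X$ satisfy
\[
\langle x|y\rangle=e^{(x,y)-|x|^2/2-|y|^2/2},\qquad\int_X\proj x\,dx=\id,
\]
where $dx$ always means Lebesgue measure divided by $\pi^m$. For a fixed unit vector $\varphi\in\cH$ and $V=V(x/\sqrt n)$ put
\begin{align*}
\rho_n^\so(x)&=\proj{V^{(n)}\varphi}, & \sigma^\so(x)&=\proj x,\\
\rho_n^\out(x)&=\rho^\out_V(n), & \sigma^\out(x)&=\frac1p\sum_{j=0}^{p-1}\proj{U^jx}.
\end{align*}
For $\bullet\in\{\so,\out\}$ the models are
\[
\mathbf Q^\bullet(n,r)=\{\rho_n^\bullet(x):|x|\le r\},\qquad\mathbf G^\bullet(r)=\{\sigma^\bullet(x):|x|\le r\}.
\]
The deficiency of $\{\rho_x\}$ with respect to $\{\sigma_x\}$ is $\inf_{\mathcal C}\sup_x\|\mathcal C(\rho_x)-\sigma_x\|_1$, with the infimum over quantum channels. The Le Cam distance $\Delta$ is the larger of the two deficiencies.

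\subsection{A tool for comparing models}

Throughout, $\epsilon_0>0$ is a small fixed radius, and
\[
\BB=\{x\in X:|x|\le\epsilon_0\sqrt n\},\qquad\eta(x)=\frac{1+|x|^2}n .
\]
The positive constants $c,C$, and those implicit in $O(\cdot)$, do not depend on $n$ or on points of $\BB$. A sequence of scalar or matrix kernels on $\BB\times\BB$ is \emph{negligible} if
\[
\|N(x,y)\|\le C\eta(x)\sum_{j=0}^{p-1}e^{-c|x-U^jy|^2}.
\]
We write $\approx$ for equality up to a negligible kernel. We have $\eta(Ux)=\eta(x)$ and $\eta(y)\le2\eta(x)(1+|x-y|^2)$. Hence negligible kernels stay negligible when $x$ and $y$ are exchanged, when $y$ is replaced by $U^jy$, and under composition with kernels bounded by $C\sum_je^{-c|x-U^jy|^2}$. The constant kernel $\zeta^n$ is negligible for each $\zeta<1$.

A smooth real one-form $\alpha$, defined near $\{|A|\le\epsilon_0\}$, is called \emph{cubic} if $\alpha_A=O(|A|^3)$. To it we attach
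\[
\theta_\alpha(x,y)=\sqrt n\,\alpha_{x/\sqrt n}(y-x),\qquad\Gamma_\alpha(x,y)=\langle x|y\rangle e^{i\theta_\alpha(x,y)} .
\]

\begin{lemma}\label{lem:taylor}
Let $\Xi$ be smooth, with $\Xi(A,A)=0$, $\Xi(B,A)=\overline{\Xi(A,B)}$ and $\Xi(A,B)=O((|A|+|B|)^4)$. Then $i\alpha_A=d_B\Xi(A,B)|_{B=A}$ defines a cubic form, and
\[
\Xi(A,B)=i\alpha_A(B-A)+O\big((|A|+|B|)^2|A-B|^2\big).
\]
In particular $n\Xi(x/\sqrt n,y/\sqrt n)=i\theta_\alpha(x,y)+O(\eta(x)(1+|x-y|)^4)$.
\end{lemma}
\begin{proof}
The real part of $\Xi$ is symmetric and vanishes on the diagonal, so its gradient vanishes there. Thus $\alpha$ is real. The first and second derivatives of $\Xi$ vanish at the origin to orders three and two. Apply Taylor's formula in $B$.
\end{proof}

The next result converts one family into another even when their overlaps have different phases.

\begin{proposition}[\bf Comparison of coherent families]\label{prop:compare}
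Let $\alpha,\beta$ be $U$-invariant cubic forms and let $q\in\{1,p\}$. Let $\cM$ be a fixed finite-dimensional Hilbert space, with unitaries $S=S_n$ such that $S^q=\id$. Let $a_x:\cM\to\mathfrak A_n$ be operators and $b_x\in\mathfrak B_n$ vectors, continuous in $x\in\BB$, where $\mathfrak A_n,\mathfrak B_n$ are Hilbert spaces. Assume that
\begin{enumerate}
\item[(i)] $a_x^*a_y\approx\sum_{j=0}^{q-1}\Gamma_\alpha(x,U^jy)S^j$;
\item[(ii)] $\langle b_x|b_y\rangle\approx\Gamma_\beta(x,y)$;
\item[(iii)] $\big\|\int_{\BB}b_y\,\Gamma_\beta(y,x)\,dy-b_x\big\|\le C\eta(x)$.
\end{enumerate}
Then there are channels $\mathcal C_n$ such that, for all $x\in\BB$ and all $\tau\ge0$ in a bounded set of operators on $\cM$,
\[
\Big\|\mathcal C_n(a_x\tau a_x^*)-\frac1q\sum_{j=0}^{q-1}\proj{b_{U^jx}}\Big\|_1\le C\Big(\eta(x)+|\Tr\tau-1|+\sum_{j=1}^{q-1}|\Tr(\tau S^j)|\Big).
\]
\end{proposition}

The proof is in Appendix \ref{app:compare}. Coherent states satisfy (i) with $\cM=\mathbb C$, $q=1$, $\alpha=0$, and (ii) with $\beta=0$. They also satisfy (iii), by the resolution of the identity and the bound $1\le\epsilon_0^{-2}\eta(y)$ for $y\notin\BB$.

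\section{Complex geometry of the local parameter space}\label{sec:geom}

Isometries do not form a complex manifold, but a change of gauge turns the chart into a holomorphic family. We call a function of $(z,w)$ \emph{sesquiholomorphic} if it is holomorphic in $(\bar z,w)$. Such a function is $O(|z||w|)$ if it vanishes on $\{z=0\}$ and on $\{w=0\}$.

\begin{proposition}[\bf Holomorphic normal form]\label{prop:normal}
There is a holomorphic map $z\mapsto K(z)$, defined near $0\in X$, with $K(0)=V_0$ and $K(Uz)=\gamma(Z^*\otimes\id)K(z)Z$, such that the following statements hold for
\[
\TT_{z,w}(Y)=K(z)^*(Y\otimes\id)K(w).
\]
\begin{enumerate}
\item[(a)] The map $\TT_{z,w}$ has a simple eigenvalue $e^{\phi(z,w)}$ with eigenprojection $Y\mapsto\Tr(L(z,w)Y)R(z,w)$. The functions $\phi,R,L$ are sesquiholomorphic, and exchanging $z$ and $w$ replaces them by their adjoints. They satisfy
\[
\phi(z,w)=(z,w)+O(|z|^2|w|^2),\qquad R(z,w)=\id+O(|z||w|),\qquad L(0,0)=\rho_0 .
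\]
The substitution $(z,w)\mapsto(Uz,Uw)$ fixes $\phi$ and sends $R,L$ to $Z^*RZ,Z^*LZ$.
\item[(b)] For some $\zeta<1$, uniformly in $z,w$,
\begin{equation}\label{eq:spectral}
\TT_{z,w}^n(Y)=\sum_{j=0}^{p-1}\bar\gamma^{jn}e^{n\phi(z,U^jw)}\Tr\big(L(z,U^jw)YZ^j\big)R(z,U^jw)Z^{-j}+O(\zeta^n\|Y\|).
\end{equation}
\item[(c)] There are smooth functions $z=z(A)$, $G=G(A)$ and a smooth scalar function $\mu=\mu(A)$ such that
\begin{equation}\label{eq:gauge}
V(A)=\mu\,(G\otimes\id)K(z)G^{-1},\qquad z=A+O(|A|^3),\qquad G=\id+O(|A|^2).
\end{equation}
Moreover $z(UA)=Uz(A)$, $|\mu|^2=e^{-\phi(z,z)}$, $G^*G=R(z,z)$ and $\rho^{\rm ss}_{V(A)}=GL(z,z)G^*$.
\item[(d)] The metric induced by $\nu$ on the orbifold chart is, in the coordinate $z$, the K\"ahler metric $h$ with potential $\phi(z,z)$.
\end{enumerate}
\end{proposition}

The next lemma makes the lower bound valid at every $V_0$, with no genericity assumption.

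\begin{lemma}[\bf The curvature never vanishes]\label{lem:curv}
The space $\cV_0$ is non-zero. The restriction of $h$ to $\cV_0$ has holomorphic sectional curvature at least $4p$ in some direction at the origin.
\end{lemma}

Both results are proved in Appendix \ref{app:geom}. We shall compare the two models through
\[
\Phi(A,B)=\phi(z,w)-\tfrac12\phi(z,z)-\tfrac12\phi(w,w),\qquad z=z(A),\quad w=z(B).
\]
Put $D=-2\operatorname{Re}\Phi$ and $\Lambda(x,y)=e^{n\Phi(x/\sqrt n,y/\sqrt n)}$. By (a) and (c), Lemma \ref{lem:taylor} applies to
\[
\Xi(A,B)=\Phi(A,B)-(A,B)+\tfrac12|A|^2+\tfrac12|B|^2
\]
and gives a $U$-invariant cubic form, which we denote by $\omega$. For small $\epsilon_0$, the remainder in the lemma is at most $|A-B|^2/4$. The inequality $|e^s-1|\le|s|e^{|s|}$ then yields
\begin{equation}\label{eq:Lambda}
D(A,B)=|A-B|^2\big(1+O((|A|+|B|)^2)\big),\qquad|\Lambda(x,y)|\le e^{-|x-y|^2/4},\qquad\Lambda\approx\Gamma_\omega .
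\end{equation}

\section{Limit results}\label{sec:limit}

In this section $V_0\in\Virr$ is arbitrary and $\bullet\in\{\so,\out\}$. The constants may depend on $V_0$.

\begin{theorem}[\bf Approximation on a whole chart]\label{thm:upper}
There are $\epsilon_0,C>0$ and channels $\mathcal F_n^\bullet,\mathcal B_n^\bullet$ such that, for all $n\ge1$ and $|x|\le\epsilon_0\sqrt n$,
\begin{equation}\label{eq:main}
\big\|\mathcal F_n^\bullet(\rho_n^\bullet(x))-\sigma^\bullet(x)\big\|_1+\big\|\mathcal B_n^\bullet(\sigma^\bullet(x))-\rho_n^\bullet(x)\big\|_1\le C\,\frac{1+|x|^2}{n}.
\end{equation}
Moreover, for every initial state $\rho_{\rm in}$,
\begin{equation}\label{eq:initial}
\big\|\mathcal F_n^\out\big(\rho^\out_{V(x/\sqrt n)}(n,\rho_{\rm in})\big)-\sigma^\out(x)\big\|_1\le C\Big(\frac{|x|}{\sqrt n}+\frac1n\Big).
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:upper}. For the converse we allow the Gaussian model to be reparametrised. Given a smooth map $\kappa:X\to X$ that commutes with $U$, let
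\[
\mathbf G_\kappa^\bullet(n,r)=\big\{\sigma^\bullet\big(\sqrt n\,\kappa(x/\sqrt n)\big):|x|\le r\big\}.
\]
When $\kappa$ is the identity this is $\mathbf G^\bullet(r)$.

\begin{theorem}[\bf Lower bound in every chart]\label{thm:lower}
For each such $\kappa$ there are $c,r_0>0$ such that
\[
\Delta\big(\mathbf Q^\bullet(n,r),\mathbf G_\kappa^\bullet(n,r)\big)\ge c\,\frac{r^2}n\qquad\text{whenever }r_0\le r\le\epsilon_0\sqrt n .
\]
\end{theorem}

The proof is in Appendix \ref{app:lower}. The two theorems combine as follows.

\begin{corollary}[\bf Exact order and range]
For $r_0\le r\le\epsilon_0\sqrt n$,
\[
c\,\frac{r^2}n\le\Delta\big(\mathbf Q^\bullet(n,r),\mathbf G^\bullet(r)\big)\le C\,\frac{r^2}n .
\]
For radii $r_n\le\epsilon_0\sqrt n$, the distance tends to zero if and only if $r_n=o(\sqrt n)$. For $r_n=n^\delta$ with $0<\delta<1/2$, it has order $n^{2\delta-1}$, which is $o(n^{-2\delta})$ if and only if $\delta<1/4$.
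\end{corollary}

The case $d=1$ is that of independent copies of a pure state in $\mathbb C^k$, so the corollary gives the exact order in that setting too.

\section{Estimation across the periodic strata}\label{sec:est}

Theorem \ref{thm:upper} is useful on small balls of fixed size. A two-step procedure in the manner of \cite{GM} therefore needs only a consistent first step, and no preliminary rate near the periodic points.

Let $\dist$ be the quotient distance on $\Pirr$ induced by $\nu$. Let $\xi\in\mathbb C^m$ have density $e^{-|\xi|^2}$ with respect to $d\xi$. An estimator is a measurement on $n$ units of the stationary output, with values in $\Pirr$.

\begin{theorem}[\bf Minimax error probabilities]\label{thm:est}
Let $\Theta\subset\Pirr$ be compact. There are estimators $\hat V_n$ such that, for all $t>0$,
\[
\limsup_{n\to\infty}\sup_{[V]\in\Theta}\mathbb P_V\big(\sqrt n\,\dist(\hat V_n,[V])>t\big)\le\mathbb P(|\xi|>t).
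\]
If $\Theta$ has an interior point, then every sequence of estimators satisfies, for all $t>0$,
\[
\liminf_{n\to\infty}\sup_{[V]\in\Theta}\mathbb P_V\big(\sqrt n\,\dist(\hat V_n,[V])>t\big)\ge\mathbb P(|\xi|>t).
\]
\end{theorem}

The proof is in Appendix \ref{app:est}. Taking for $\Theta$ a compact arc through a periodic point answers the localisation question of \cite[Section 6]{GKG} positively, with the error measured by $\dist$ and with collective measurements allowed.

\section{Conclusions and outlook}

The Gaussian approximations of \cite{GKG} hold on all shrinking neighbourhoods and on no fixed one, and the order of their error is set by curvature. We have not computed the leading constant in front of $r^2/n$. For radii below $r_0$ we prove only the upper bound. Theorem \ref{thm:est} concerns error probabilities, and convergence of moments would need a further argument. Our channels act jointly on all the units, and we do not know whether sequential schemes such as that of \cite{GGG} attain the same performance near periodic points.

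\appendix

\section{Proof of the comparison result}\label{app:compare}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
All integrals are over $\BB$. For a cubic form $\alpha$,
\[
\theta_\alpha(x,u)+\theta_\alpha(u,y)-\theta_\alpha(x,y)=\sqrt n\,(\alpha_{u/\sqrt n}-\alpha_{x/\sqrt n})(y-u).
\]
The derivative of $\alpha$ is $O(|A|^2)$, so
\begin{equation}\label{eq:cocycle}
|\theta_\alpha(x,u)+\theta_\alpha(u,y)-\theta_\alpha(x,y)|\le C\eta(x)(1+|x-u|)^3|u-y| .
\end{equation}
Over all of $X$, the integral of $\langle x|u\rangle\langle u|y\rangle$ is $\langle x|y\rangle$. The contribution of $u\notin\BB$ is negligible, since $\eta(u)\ge\epsilon_0^2$ there. With \eqref{eq:cocycle} this gives
\begin{equation}\label{eq:idem}
\int\Gamma_\alpha(x,u)\Gamma_\alpha(u,y)\,du\approx\Gamma_\alpha(x,y).
\end{equation}

\smallskip
\textbf{1. A weighted Bessel inequality.} Define $\mathsf A:L^2(\BB)\otimes\cM\to\mathfrak A_n$ by
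\[
\mathsf Af=q^{-1/2}\int a_yf(y)\,dy .
\]
The operator $\Pi=\mathsf A^*\mathsf A$ has kernel $q^{-1}a_x^*a_y$. By (i), \eqref{eq:idem} and the identity $\Gamma_\alpha(Ux,Uy)=\Gamma_\alpha(x,y)$, the kernel of $\Pi^2$ is
\[
\approx q^{-2}\sum_{j,l=0}^{q-1}\Gamma_\alpha(x,U^{j+l}y)S^{j+l}=q^{-1}\sum_{j=0}^{q-1}\Gamma_\alpha(x,U^jy)S^j .
\]
Thus $N=\Pi^2-\Pi$ has a negligible kernel, and
\[
\langle f,Nf\rangle\le\frac12\iint\|N(x,y)\|\big(\|f(x)\|^2+\|f(y)\|^2\big)\,dx\,dy\le C_0\int\eta(x)\|f(x)\|^2dx .
\]
From $(\Pi-\id)^2\ge0$ we get $\Pi\le\id+N\le1+C_0\eta$, where $\eta$ acts by multiplication. So $\mathsf A\chi^{1/2}$ is a contraction for the weight $\chi=(1+C_0\eta)^{-1}$. This remains true if $C_0$ is increased.

\smallskip
\textbf{2. The auxiliary system.} Let $t_1,\dots,t_{2m}$ be real linear coordinates on $X$. By Taylor's formula, $\alpha-\beta$ is a finite sum of terms $f\,t_at_bt_c\,dt_j$ with $f$ smooth. The identity
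\[
2t_at_bt_c\,dt_j=t_at_b\,d(t_ct_j)+t_at_c\,d(t_bt_j)-t_at_j\,d(t_bt_c)
\]
shows that $\alpha-\beta=u\cdot dv$, for smooth maps $u,v$ into some $\mathbb R^s$ that are both $O(|A|^2)$. In the Fock space $\mathfrak E$ over $\mathbb C^s$ define the unit vectors
\[
e_x=e^{in\,u(A)\cdot v(A)/2}\,\Big|\sqrt{n/2}\,\big(u(A)+iv(A)\big)\Big\rangle,\qquad A=x/\sqrt n .
\]
Then $\langle e_x|e_y\rangle=e^{n\Xi(x/\sqrt n,y/\sqrt n)}$, where $\Xi$ satisfies the hypotheses of Lemma \ref{lem:taylor} and $\operatorname{Re}\Xi\le0$. Its one-form is
\[
\tfrac12(u\cdot dv-v\cdot du)+\tfrac12d(u\cdot v)=\alpha-\beta .
\]
Since $|e^\lambda-1|\le|\lambda|$ for $\operatorname{Re}\lambda\le0$,
\begin{equation}\label{eq:env}
\big|\langle e_x|e_y\rangle-e^{i\theta_{\alpha-\beta}(x,y)}\big|\le C\eta(x)(1+|x-y|)^4 .
\end{equation}
By (ii), the vectors $b_x\otimes e_x$ therefore have Gram kernel $\approx\Gamma_\alpha$. Step 1 with $q=1$ applies to $\mathsf Bf=\int f(y)\,b_y\otimes e_y\,dy$. After increasing $C_0$, the operator $\mathsf B\chi^{1/2}$ is also a contraction.

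\smallskip
\textbf{3. The channel.} The operator
\[
J=(\mathsf B\chi^{1/2}\otimes\id_\cM)(\mathsf A\chi^{1/2})^*=q^{-1/2}\int\chi(y)\,(b_y\otimes e_y)\otimes a_y^*\,dy
\]
is a contraction from $\mathfrak A_n$ to $\mathfrak B_n\otimes\mathfrak E\otimes\cM$. With any fixed state $\rho_*$ on $\mathfrak B_n$ we obtain a channel
\[
\mathcal C_n(\rho)=\Tr_{\mathfrak E\otimes\cM}(J\rho J^*)+\Tr\big((\id-J^*J)\rho\big)\rho_* .
\]
By (ii), $\|b_y\|\le C$. Using (i) and $0\le1-\chi\le C_0\eta$, we find in operator norm
\begin{equation}\label{eq:Ja}
Ja_x=q^{-1/2}\sum_{j=0}^{q-1}\psi_{U^jx}\otimes S^j+O(\eta(x)),\qquad\psi_x=\int\Gamma_\alpha(y,x)\,b_y\otimes e_y\,dy .
\end{equation}
The vectors $\psi_x$ are uniformly bounded. Writing $\theta=\theta_{\alpha-\beta}$,
\[
\Tr_{\mathfrak E}\proj{\psi_x}=\iint|b_y\rangle\langle b_{y'}|\,\Gamma_\beta(y,x)\overline{\Gamma_\beta(y',x)}\,\Big[e^{i\theta(y,x)-i\theta(y',x)}\langle e_{y'}|e_y\rangle\Big]\,dy\,dy' .
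\]
By \eqref{eq:cocycle} and \eqref{eq:env}, the square bracket equals $1+O(\eta(x)(1+|x-y|+|x-y'|)^6)$. The Gaussian factors absorb the polynomial, and (iii) gives
\begin{equation}\label{eq:trace}
\big\|\Tr_{\mathfrak E}\proj{\psi_x}-\proj{b_x}\big\|_1\le C\eta(x).
\end{equation}

Let $\mathcal E$ be the expression in parentheses in the claimed bound. By \eqref{eq:Ja} and \eqref{eq:trace}, in trace norm,
\begin{align*}
\Tr_{\mathfrak E\otimes\cM}(Ja_x\tau a_x^*J^*)&=\frac1q\sum_{j,l}\Tr(\tau S^{j-l})\,\Tr_{\mathfrak E}|\psi_{U^jx}\rangle\langle\psi_{U^lx}|+O(\eta(x))\\
&=\frac1q\sum_j\proj{b_{U^jx}}+O(\mathcal E).
\end{align*}
By (ii) this operator has trace $1+O(\mathcal E)$, and by (i) so has $a_x\tau a_x^*$. The coefficient of $\rho_*$ in $\mathcal C_n(a_x\tau a_x^*)$ is the difference of these two traces, so it is $O(\mathcal E)$.
\end{proof}

\section{Proofs of the results in Section \ref{sec:geom}}\label{app:geom}

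\begin{proof}[Proof of Proposition \ref{prop:normal}]
\textbf{Part (a).} Start with $K(z)=V_0+z$. It has the required covariance, since $(Z\otimes\id)V_0=\gamma V_0Z$. The eigenvalue $1$ of $\TT_{0,0}$ is simple. Analytic perturbation theory gives sesquiholomorphic $\phi,R,L$, which are determined by $\phi(0,0)=0$ and the normalisation $\Tr(\rho_0R)=\Tr(LR)=1$. Their symmetries follow from
\[
\TT_{z,w}(Y)^*=\TT_{w,z}(Y^*),\qquad\TT_{Uz,Uw}(Y)=Z^*\TT_{z,w}(ZYZ^*)Z .
\]
Since $V_0^*z=V_0^*w=0$, we have $\TT_{z,w}(\id)=\id+z^*w$. Hence $\phi=0$ and $R=\id$ whenever $z=0$ or $w=0$. Also $e^\phi=1+\Tr(Lz^*w)/\Tr L$, so the lowest order term of $\phi$ is $(z,w)$.

Define a holomorphic map $f$ by $(v,f(w))=\frac{d}{ds}\phi(sv,w)|_{s=0}$ for $v\in X$. Then $f(w)=w+O(|w|^2)$, and $f$ commutes with $U$. The series of $\phi(z,w)-(f(z),f(w))$ has no term of degree less than two in $\bar z$. By symmetry, it has no term of degree less than two in $w$. We now redefine
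\[
K(z)=V_0+f^{-1}(z).
\]
All the preceding properties of $\phi,R,L$ are retained, and $\phi(z,w)=(z,w)+O(|z|^2|w|^2)$.

\smallskip
\textbf{Part (b).} The covariance of $K$ gives $\TT_{z,w}(Y)=\bar\gamma^j\TT_{z,U^jw}(YZ^j)Z^{-j}$. So the eigenvalue of $\TT_{z,w}$ near $\bar\gamma^j$ is $\bar\gamma^je^{\phi(z,U^jw)}$, with the eigenprojection displayed in \eqref{eq:spectral}. By (F1), for small $z,w$ the rest of the spectrum stays inside a circle of some radius $\zeta<1$, on which the resolvent is uniformly bounded. Cauchy's formula bounds the remainder.

\smallskip
\textbf{Parts (c) and (d).} With $R=R(z,z)>0$ put
\[
\tilde V(z)=e^{-\phi(z,z)/2}(R^{1/2}\otimes\id)K(z)R^{-1/2}=V_0+z+O(|z|^2).
\]
The eigenvector equations show that $\tilde V(z)$ is an isometry with stationary state $R^{1/2}L(z,z)R^{1/2}$. It is irreducible for small $z$. By (F2) and (F3), the map $(g,z)\mapsto g\cdot\tilde V(z)$ is a local diffeomorphism at $(e,0)$, where $e$ is the identity of $\mathscr G$. We can thus write $V(A)=g(A)\cdot\tilde V(z(A))$. Comparing differentials gives $z(A)=A+O(|A|^2)$ and $g(A)=e+O(|A|^2)$. Let $W(A)=\id+O(|A|^2)$ be a smooth unitary representative of the $PU(d)$ component of $g(A)$, and set $G=WR^{1/2}$. This proves (c), apart from the equivariance of $z(A)$ and its cubic error term.

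We claim that $\pi:g\cdot\tilde V(z)\mapsto z$ is a Riemannian submersion from $\nu$ to
\[
h_z(v,v)=\partial_s\partial_t\,\phi(z+sv,z+tv)\big|_{s=t=0}.
\]
Its fibres are pieces of orbits, so its horizontal spaces are the $T_V^{\rm id}$. Let $V_t$, $t$ real, be a smooth curve through a point $V$ near $V_0$, with velocity $B\in T^{\rm id}_V$ at $t=0$. Put $z_t=\pi(V_t)$, and let $\lambda(s,t)$ be the eigenvalue near $1$ of $Y\mapsto V_s^*(Y\otimes\id)V_t$. This map is similar to $\TT_{z_s,z_t}$ times a scalar of the form $\overline{\mu_s}\mu_t$. Hence $\partial_s\partial_t\log\lambda=h(\dot z,\dot z)$ at $s=t=0$.

On the other hand, $\lambda(s,t)=\Tr(L_{s,t}V_s^*V_t)$, where $L_{s,t}$ is the left eigenvector of trace one and $L_{0,0}=\rho_V^{\rm ss}$. Because $V^*B=0$,
\[
V_s^*V_t=\id+st\,B^*B+s^2E^*+t^2E+O((|s|+|t|)^3)
\]
for some operator $E$. So the same mixed derivative equals $\Tr(\rho_V^{\rm ss}B^*B)=\nu_V(B,B)$. This proves the claim and (d).

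Under a Riemannian submersion, a geodesic with horizontal initial velocity projects to a geodesic \cite{ON}. Thus $A\mapsto z(A)$ is the exponential map of $h$ at $0$. It commutes with $U$, which is an isometry of $h$. By (a), $h_z=h_0+O(|z|^2)$, so the Christoffel symbols vanish at $0$ and $z(A)=A+O(|A|^3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curv}]
Let $d_a$ be the rank of $P_a$, and choose $a$ with $d_a$ minimal. The orthogonal complement of $V_0P_a\cH$ in $P_{a+1}\cH\otimes\cK$ has dimension $kd_{a+1}-d_a\ge d_a$. So there is a partial isometry $E$ with $E^*E=P_a$ and range in this complement. It satisfies $V_0^*E=0$ and $UE=E$, that is, $E\in\cV_0$. For complex $s,t$ and $b\in\mathbb Z_p$,
\[
(V_0+sE)^*(P_{b+1}\otimes\id)(V_0+tE)=(1+\bar st\,\delta_{ab})P_b .
\]
On the span of the $P_b$, the map $\TT_{f(sE),f(tE)}$ is thus a weighted cyclic shift. Its eigenvalues there are the $p$-th roots of $1+\bar st$, and so
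\[
\phi(f(sE),f(tE))=\frac1p\log(1+\bar st).
\]
The complex curve $s\mapsto f(sE)$ lies in $\cV_0$. Its induced metric is $p^{-1}(1+|s|^2)^{-2}|ds|^2$, which has Gaussian curvature $4p$. By the Gauss equation, the holomorphic sectional curvature of a complex submanifold of a K\"ahler manifold is at most that of the ambient manifold in the same direction \cite[Chapter IX, Section 9]{KN}. Apply this to the curve inside $(\cV_0,h)$.
\end{proof}

\section{Proof of the upper bound}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We write $A=x/\sqrt n$, $B=y/\sqrt n$, $z=z(A)$ and $w=z(B)$. Note that $\phi(z,z)\ge0$, and that the kernels $|z||w|\,|\Lambda(x,U^jy)|$ are negligible by \eqref{eq:Lambda}.

\smallskip
\textbf{1. Holomorphic purifications.} For the system and output model let $\ell(z)=|\varphi\rangle$. For the output model let
\[
\ell(z)=L(0,z)\rho_0^{-1/2},
\]
which is holomorphic and invertible, with $\ell(Uz)=Z^*\ell(z)Z$. In the latter case
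\begin{equation}\label{eq:ell}
\ell(w)\ell(z)^*=L(0,w)\rho_0^{-1}L(z,0)=L(z,w)+O(|z||w|),
\end{equation}
because the two sesquiholomorphic functions agree when $z=0$ or $w=0$. In both cases, therefore,
\begin{equation}\label{eq:ellnorm}
\Tr\big(\ell(z)^*R(z,w)\ell(w)\big)=1+O(|z||w|).
\end{equation}
Define
\[
F(z)=K(z)^{(n)}\ell(z),\qquad b_x=e^{-n\phi(z,z)/2}F(z).
\]
In the first case $b_x\in\cH\otimes\cK^{\otimes n}$. In the second we regard $b_x$ as a vector in $\cM\otimes\cK^{\otimes n}$, where $\cM$ is the space of operators on $\cH$ with the Hilbert--Schmidt inner product.

By \eqref{eq:gauge}, $V(A)^{(n)}=\mu^n(G\otimes\id)K(z)^{(n)}G^{-1}$, so $\mu^nK(z)^{(n)}$ is uniformly bounded. We also have $G=\id+O(|A|^2)$, and \eqref{eq:ell} gives $\ell(z)\ell(z)^*=\rho^{\rm ss}_{V(A)}+O(|A|^2)$. In the two cases respectively, it follows that
\begin{equation}\label{eq:purif}
\|\rho_n^\so(x)-\proj{b_x}\|_1\le C\eta(x),\qquad\|\rho_n^\out(x)-\Tr_\cM\proj{b_x}\|_1\le C\eta(x).
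\end{equation}

\smallskip
\textbf{2. Overlaps.} We have $\langle F(z)|F(w)\rangle=\Tr(\ell(z)^*\TT_{z,w}^n(\id)\ell(w))$. Split $\id=R(z,w)+(\id-R(z,w))$. The first term is an eigenvector, to which we apply \eqref{eq:ellnorm}. The second is $O(|z||w|)$, and we apply \eqref{eq:spectral} to it. This gives
\[
\langle b_x|b_y\rangle=\Lambda(x,y)+O\Big(|z||w|\sum_j|\Lambda(x,U^jy)|+\zeta^n\Big)\approx\Gamma_\omega(x,y).
\]

\smallskip
\textbf{3. The reproducing property.} We verify (iii) of Proposition \ref{prop:compare} for $b_x$ and $\beta=\omega$. By \eqref{eq:Lambda} we may replace $\Gamma_\omega$ by $\Lambda$. We may also assume $|A|\le\epsilon_0/2$, since otherwise $\eta(x)\ge\epsilon_0^2/4$ and the bound is trivial. For fixed $x$ the function
\[
H(w)=F(w)\,e^{-n\phi(z,w)+n\phi(z,z)/2}
\]
is holomorphic, and with $D=D(A,B)$ it satisfies
\[
H(z)=b_x,\qquad b_y\Lambda(y,x)=H(w)e^{-nD},\qquad\|H(w)\|\le Ce^{nD/2}.
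\]
Change variables from $y$ to $u=\sqrt n(w-z)$. By \eqref{eq:gauge} and \eqref{eq:Lambda}, both the Jacobian $dy/du$ and the ratio $nD/|u|^2$ are $1+O((|A|+|B|)^2)$. For small $\epsilon_0$ they lie in $[0.9,1.1]$. Hence
\[
\|H(w)\|\le Ce^{0.55|u|^2},\qquad\Big|e^{-nD}\frac{dy}{du}-e^{-|u|^2}\Big|\le C\eta(x)(1+|u|)^4e^{-0.9|u|^2}.
\]
The range of $u$ contains the ball $|u|\le\epsilon_0\sqrt n/4$, and its remaining part contributes $O(e^{-cn})$. So
\[
\int_{\BB}b_y\Lambda(y,x)\,dy=\int_{|u|\le\epsilon_0\sqrt n/4}H(z+u/\sqrt n)\,e^{-|u|^2}du+O(\eta(x)).
\]
By the mean value property, the last integral is $H(z)(1+O(e^{-cn}))$. This proves (iii).

\smallskip
\textbf{4. Three of the four channels.} Apply Proposition \ref{prop:compare} with $q=1$ and $\tau=1$. Taking $b_x$ as the source and coherent states as the target gives $\mathcal F_n^\so$. Exchanging the roles gives $\mathcal B_n^\so$. By \eqref{eq:purif}, both satisfy \eqref{eq:main}.

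For the output model, convert coherent states to $b_x$ and then trace out $\cM$. This channel $\mathcal B_n^\out$ sends $\proj x$ to $\rho_n^\out(x)+O(\eta(x))$. Since $\rho_n^\out(Ux)=\rho_n^\out(x)$, it does the same to $\sigma^\out(x)$.

\smallskip
\textbf{5. The forward channel for the output.} Define $a_x:\cM\to\cK^{\otimes n}$ and a unitary $S$ on $\cM$ by
\[
a_xY=e^{-n\phi(z,z)/2}\sum_\bi\Tr\big(Y\ell(z)^{-1}K_\bi(z)\big)|\bi\rangle,\qquad SY=\bar\gamma^nZ^*YZ .
\]
Then $S^p=\id$ and $a_{Ux}S=a_x$. For rank one operators $Y=|u\rangle\langle v|$ and $Y'=|u'\rangle\langle v'|$,
\[
\sum_\bi\overline{\Tr(YK_\bi(z))}\,\Tr(Y'K_\bi(w))=\big\langle u\big|\TT_{z,w}^n(|v\rangle\langle v'|)\big|u'\big\rangle .
\]
By \eqref{eq:spectral} the right side equals
\[
\sum_je^{n\phi(z,U^jw)}\Tr\big(Y^*R(z,U^jw)(S^jY')L(z,U^jw)\big)+O(\zeta^n\|Y\|\|Y'\|).
\]
This extends to all $Y,Y'$ by linearity. Replace them by $Y\ell(z)^{-1}$ and $Y'\ell(w)^{-1}$, and use $S^j(Y'\ell(w)^{-1})=(S^jY')\ell(U^jw)^{-1}$. We obtain
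\begin{equation}\label{eq:gram}
a_x^*a_y=\sum_{j=0}^{p-1}\Lambda(x,U^jy)\,\mathsf b(z,U^jw)S^j+O(\zeta^n),
\end{equation}
where
\[
\mathsf b(z,w)Y=R(z,w)\,Y\,\ell(w)^{-1}L(z,w)(\ell(z)^*)^{-1}.
\]
By \eqref{eq:ell}, $\mathsf b(z,w)=\id+O(|z||w|)$. So (i) of Proposition \ref{prop:compare} holds with $q=p$ and $\alpha=\omega$. Let $\mathcal F_n^\out$ be the resulting channel, with coherent states as the target.

Given $\rho_{\rm in}$, put $\rho'=G^{-1}\rho_{\rm in}(G^*)^{-1}$, $R=R(z,z)$ and $\ell=\ell(z)$. By \eqref{eq:gauge},
\[
\rho^\out_{V(A)}(n,\rho_{\rm in})=e^{-n\phi(z,z)}\sum_{\bi,\bi'}\Tr\big(RK_\bi(z)\rho'K_{\bi'}(z)^*\big)|\bi\rangle\langle\bi'|=\sum_Y\proj{a_xY},
\]
where $Y$ runs over the operators $\rho'^{1/2}|u\rangle\langle v|R^{1/2}\ell$, with $u,v$ in an orthonormal basis. The output is therefore $a_x\tau a_x^*$, where $\tau$ is the positive operator $Y\mapsto\rho'Y\ell^*R\ell$ on $\cM$. We have
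\begin{equation}\label{eq:factor}
\Tr(\tau S^j)=\bar\gamma^{jn}\,\Tr(\rho'Z^{-j})\,\Tr(Z^j\ell^*R\ell).
\end{equation}
For $j=0$ both traces on the right are $1+O(|A|^2)$. For $1\le j<p$, (F1) gives $\Tr(\rho_0Z^{\pm j})=0$. The last trace is then $O(|A|)$, because $\ell^*R\ell=\rho_0$ at $A=0$. Proposition \ref{prop:compare} yields \eqref{eq:initial}.

In the stationary case $\rho'=L(z,z)=\rho_0+O(|A|)$, so the first trace on the right of \eqref{eq:factor} is also $O(|A|)$ for $1\le j<p$. The product is $O(|A|^2)$, and \eqref{eq:main} follows.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

We first show that trace distances between nearby states determine the metric up to $O(1/n)$. Let $\tilde h$ be the pull-back of $h$ under $A\mapsto z(A)$. This map is equivariant, so it restricts to a local diffeomorphism of $\cV_0$.

\begin{lemma}\label{lem:two}
Let $M,v\in\cV_0$ with $|v|=1$, and suppose that $x=\sqrt nM-v/2$ and $y=\sqrt nM+v/2$ belong to $\BB$. Then
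\[
1-\tfrac14\|\rho_n^\bullet(x)-\rho_n^\bullet(y)\|_1^2=e^{-\tilde h_M(v,v)}+O(1/n).
\]
\end{lemma}

\begin{proof}
We keep the notation of Appendix \ref{app:upper} and may assume that $n$ is large. The function $t\mapsto D(M-tv/2,M+tv/2)$ is smooth and even, with leading term $t^2\tilde h_M(v,v)$. Hence $nD(A,B)=\tilde h_M(v,v)+O(1/n)$. It suffices to show that the left side is $e^{-nD(A,B)}+O(1/n)$.

\smallskip
\textbf{1. Pure states and purifications.} Let $\varkappa(A)$ be $|\varphi\rangle$ or $(\rho^{\rm ss}_{V(A)})^{1/2}$, according to the model. Let $I_n(A,B)$ be the Hilbert--Schmidt inner product of the unit vectors $V(A)^{(n)}\varkappa(A)$ and $V(B)^{(n)}\varkappa(B)$. For any $A,B\in\cV_0$ in the chart we have $U^jw=w$. So \eqref{eq:spectral} and \eqref{eq:gauge} give
\[
|I_n(A,B)|=e^{-nD(A,B)/2}\,|c_l(A,B)|+O(\zeta^n),
\]
where the smooth function $c_l$ depends on $n$ only through $l=n\bmod p$.

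The function $|I_n|$ is symmetric and equals one on the diagonal. For small $\epsilon_0$ we have $e^{-D/2}>\zeta$, and letting $n\to\infty$ in a residue class shows that $|c_l|^2$ has the same two properties. Therefore $|c_l|^2=1+O(|A-B|^2)$. For our pair of points,
\[
|I_n(A,B)|^2=e^{-nD(A,B)}+O(1/n).
\]
This proves the lemma for $\bullet=\so$. The partial trace contracts the trace norm, so it also proves the inequality $\ge$ for $\bullet=\out$.

\smallskip
\textbf{2. The other inequality for the output.} Since $Ux=x$, we have $a_xS=a_x$. The state $\rho_n^\out(x)$ is thus supported in $a_x\cM_0$, where $\cM_0=\ker(S-\id)$ depends only on $n\bmod p$. Let $\Pi_x$ be the projection onto $a_x\cM_0$, and define $\Pi_y$ likewise.

Let $\mathsf b_0$ be the compression of $\mathsf b$ to $\cM_0$. By \eqref{eq:gram}, the compression of $a_x^*a_y$ is $p\Lambda(x,y)\mathsf b_0(z,w)+O(\zeta^n)$. The same formula holds for the pairs $(x,x)$ and $(y,y)$. Normalising $a_x$ and $a_y$ to isometries on $\cM_0$, we get
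\[
\|\Pi_x\Pi_y\|=|\Lambda(x,y)|\,\|\hat{\mathsf b}(z,w)\|+O(\zeta^n),\qquad\hat{\mathsf b}(z,w)=\mathsf b_0(z,z)^{-1/2}\,\mathsf b_0(z,w)\,\mathsf b_0(w,w)^{-1/2}.
\]
The function $\hat{\mathsf b}$ is smooth and equals $\id$ on the diagonal, where its derivatives in the two arguments are therefore opposite. So
\[
\hat{\mathsf b}(z,w)^*\hat{\mathsf b}(z,w)=\hat{\mathsf b}(w,z)\hat{\mathsf b}(z,w)=\id+O(|z-w|^2).
\]
It follows that $\|\Pi_x\Pi_y\|^2=e^{-nD(A,B)}+O(1/n)$.

Put $s=(1-\|\Pi_x\Pi_y\|^2)^{1/2}$, and let $P$ be the spectral projection of $\Pi_x-\Pi_y$ for $(0,\infty)$. Two projections decompose simultaneously into blocks of size at most two \cite{Ha}. In a block where their ranges are lines at an angle $\vartheta$, the expectations of $P$ on these lines are $(1\pm\sin\vartheta)/2$, and $\sin\vartheta\ge s$. Hence
\[
\Pi_xP\Pi_x\ge\frac{1+s}2\,\Pi_x,\qquad\Pi_yP\Pi_y\le\frac{1-s}2\,\Pi_y .
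\]
Testing with $P$ gives $\|\rho_n^\out(x)-\rho_n^\out(y)\|_1\ge2s$, which is the inequality $\le$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The map $\kappa$ sends $\cV_0$ into itself, and $\sigma^\bullet$ is a pure coherent state on $\cV_0$. Let $h^\kappa$ be the pull-back of the Euclidean metric under $\kappa|_{\cV_0}$. For $x,y$ as in Lemma \ref{lem:two}, the two states $\sigma_x,\sigma_y$ of $\mathbf G^\bullet_\kappa$ satisfy
\[
1-\tfrac14\|\sigma_x-\sigma_y\|_1^2=e^{-n|\kappa(A)-\kappa(B)|^2}=e^{-h_M^\kappa(v,v)}+O(1/n).
\]
Channels contract the trace norm, so corresponding trace distances in two models differ by at most $2\Delta$. The function $s\mapsto1-s^2/4$ is $1$-Lipschitz on $[0,2]$, and $\tilde h,h^\kappa$ are bounded. If $|x|,|y|\le r$, Lemma \ref{lem:two} therefore gives
\begin{equation}\label{eq:gap}
\Delta\big(\mathbf Q^\bullet(n,r),\mathbf G_\kappa^\bullet(n,r)\big)\ge c\,\big|(\tilde h-h^\kappa)_M(v,v)\big|-\frac Cn .
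\end{equation}

Suppose that $\tilde h$ and $h^\kappa$ had the same Taylor polynomial of degree two at $0\in\cV_0$. Then $\kappa|_{\cV_0}$ would be a local diffeomorphism, and $h^\kappa$ would be flat. Curvature at a point depends only on this polynomial, so Lemma \ref{lem:curv} would be contradicted. Hence $\tilde h-h^\kappa$ has a non-zero Taylor term of degree at most two. Looking at the lowest one, we find unit vectors $e,v\in\cV_0$ and $t_0>0$ such that
\[
|(\tilde h-h^\kappa)_{te}(v,v)|\ge ct^2,\qquad0\le t\le t_0 .
\]
For $1\le r\le\epsilon_0\sqrt n$ take $M=te$ with $t=\min\{r/(2\sqrt n),t_0\}$. Then $|x|,|y|\le r$ and $t\ge cr/\sqrt n$. The right side of \eqref{eq:gap} is at least $(c'r^2-C)/n$ for some $c'>0$, which proves the theorem once $r_0$ is large enough.
\end{proof}

\section{Proof of the estimation theorem}\label{app:est}

\begin{proof}[Proof of Theorem \ref{thm:est}]
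\textbf{1. A consistent preliminary estimator.} Fix $\lambda>0$. The pairs in $\Theta^2$ at distance at least $\lambda$ form a compact set. By (F2) and compactness, there is a block length $s$ for which $\rho_V^\out(s)$ separates all these pairs, by a uniformly positive amount. The same holds for all larger lengths, so we may take $s$ to be a prime larger than $d$. By (F1), $1$ is then a simple eigenvalue of $\TT_V^s$ for every irreducible $V$. For $\Tr(\rho_V^{\rm ss}Y)=0$ and $\|Y\|\le1$, the sums
\[
\sum_{j<N}\TT_V^{sj}(Y)=({\rm Id}-\TT_V^{sN})({\rm Id}-\TT_V^s)^{-1}(Y)
\]
are consequently bounded, uniformly in $N$ and $[V]\in\Theta$.

Measure $N$ consecutive blocks of length $s$ with a fixed informationally complete measurement. The bound above controls the sums of covariances, so the empirical frequencies have variance $O(1/N)$ uniformly on $\Theta$. A minimum distance estimator $\check V\in\Theta$ therefore satisfies
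\[
\sup_{[V]\in\Theta}\mathbb P_V\big(\dist(\check V,[V])\ge\lambda\big)\longrightarrow0\qquad(N\to\infty).
\]

\smallskip
\textbf{2. The upper bound.} Fix $\varepsilon>0$. For each class in $\Theta$ take a representative $V_0$ and choose a radius $\varrho>0$ with two properties. First, the constant in \eqref{eq:initial} satisfies $C\varrho\le\varepsilon$, and $2\varrho\le\epsilon_0$. Second,
\[
\dist([V(A)],[V(B)])\le(1+\varepsilon)|A-B|\qquad\text{for }|A|,|B|\le2\varrho,
\]
which is possible by Proposition \ref{prop:normal}(d). Finitely many of the open sets $\{[V(A)]:|A|<\varrho\}$ cover $\Theta$. Choose $\lambda$ so that every ball of radius $\lambda$ centred in $\Theta$ lies in one of them.

Use a fixed number of initial units to compute $\check V$, with error probability at most $\varepsilon$ in Step 1. Select a member of the cover that contains the ball of radius $\lambda$ around $\check V$. Conditionally on the outcomes, the remaining $n'=n-O(1)$ units are the output of the chain from some initial state. When the first step succeeds, this is the output of some $V(A)$, $|A|<\varrho$, in the selected chart, from a unitarily rotated initial state.

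Apply $\mathcal F^\out_{n'}$ and then the heterodyne measurement $\proj{\hat x}\,d\hat x$. By \eqref{eq:initial}, the law of $\hat x$ is within $\varepsilon+O(1/n)$ in total variation of the law of $\sqrt{n'}\,U^jA+\xi$, where $j$ is uniform on $\mathbb Z_p$. Return $[V(\hat x/\sqrt{n'})]$ if $|\hat x|\le2\varrho\sqrt{n'}$, and the centre of the chart otherwise. Since $[V(U^jA)]=[V(A)]$, for large $n$ we obtain
\[
\mathbb P_V\big(\sqrt n\,\dist(\hat V_n,[V])>t\big)\le\mathbb P\big((1+2\varepsilon)|\xi|>t\big)+3\varepsilon,
\]
uniformly in $t$ and $[V]\in\Theta$. Letting $\varepsilon$ tend to zero slowly with $n$ proves the first statement.

\smallskip
\textbf{3. The lower bound.} We begin with a standard Bayesian bound for coherent states, cf.\ \cite{Ho}. Take the prior $\pi(x)=N^{-m}e^{-|x|^2/N}$ and put $b=(1+1/N)^{1/2}$. The average state is $\bar\rho=(N+1)^{-m}b^{-2\hat N}$, where $\hat N$ is the number operator. It satisfies $\bar\rho^{-1/2}|x\rangle=(N+1)^{m/2}e^{|x|^2/(2N)}|bx\rangle$. For every $\hat x$, it follows that
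\[
\int_{|x-\hat x|\le t}\pi(x)\proj x\,dx=\bar\rho^{1/2}\Big(\int_{|u-b\hat x|\le bt}\proj u\,du\Big)\bar\rho^{1/2}\le\mathbb P(|\xi|\le bt)\,\bar\rho .
\]
To see the inequality, displace the operator in parentheses so that its ball is centred at $0$. It is then diagonal in the number basis. Its eigenvalue on $l$ particles is the probability that a Gamma variable of shape $m+l$ is at most $b^2t^2$, and this is largest for $l=0$. Thus every measurement has Bayes probability at most $\mathbb P(|\xi|\le bt)$ for the event $|\hat x-x|\le t$.

By (F2), the interior of $\Theta$ contains a primitive class $[V_0]$. Near it, $\Pirr$ is a Riemannian manifold with normal coordinates $A$, and $\sigma^\out(x)=\proj x$. Given an estimator $\hat V_n$, apply it after $\mathcal B_n^\out$. Define $\hat x$ by $\hat V_n=[V(\hat x/\sqrt n)]$ when $\hat V_n$ lies in the chart, and set $\hat x=0$ otherwise.

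Uniformly for $|x|\le\log n$, the error in \eqref{eq:main} tends to zero, and the event $\sqrt n\,\dist(\hat V_n,[V(x/\sqrt n)])\le t$ implies $|\hat x-x|\le t(1+o(1))$. The prior mass of $\{|x|>\log n\}$ also tends to zero. The lower limit in the theorem is therefore at least $\mathbb P(|\xi|>bt)$. Let $N\to\infty$.
\end{proof}

\end{document}
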